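\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmMain}{Theorem}
\newtheorem*{thmCited}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ques}{Question}
\theoremstyle{definition}
\newtheorem{rem}{Remark}

\newcommand{\mb}{\mathbb}
\newcommand{\e}{\varepsilon}

\begin{document}

\title{Sums of High Order Characters via H\"older's Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\chi$ be a Dirichlet character modulo $q$ of order $d$, and let $0<\delta\leq 1$. Mangerel proved that if $q$ is prime and $d$ is squarefree then each level set of $\chi$ contains $o_{d\to\infty}(x)$ integers $n\leq x$ once $x>q^{\delta}$. He deduced this from a mean-square bound for the short sums of the powers of $\chi$. We give a short proof of both results, whose only inputs about primes are the estimates of Chebyshev and Mertens. It needs no hypothesis on $q$ or on the factorization of $d$, and it saves a power of $\log d$ in place of a power of $\log\log d$.

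By a separate argument we also shorten and sharpen his deduction of an averaged P\'olya--Vinogradov inequality from work of Granville and Soundararajan.
\end{abstract}

\maketitle

\section{Introduction and Main Results}

\subsection{Background}
For a non-principal character modulo a prime $q$, Burgess' method \cite{Bur} gives cancellation in sums of length $q^{\delta}$ when $\delta>1/4$. Characters of large order are known to be more tractable below this threshold. For instance, if $\chi$ has order $d\geq d_0(\delta)$ then $\chi(n)\neq 1$ for some $n\leq q^{\delta}$; see Norton \cite{Nor}.

Mangerel \cite{Man} studied how often any one value can be taken in such a range. Let $\mu_d$ be the group of $d$th roots of unity, let $P^-(d)$ be the least prime factor of $d$, and put
$$
N(x):=\max_{\alpha\in\mu_d}|\{n\leq x:\chi(n)=\alpha\}|,\qquad \Delta:=\frac{\log\log(ed)}{\log d}\in(0,1].
$$
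His first two theorems concern large primes $q$ and the range
\begin{equation}\label{eq:range}
\frac{\log x}{\log q}>\max\left\{(\Delta/c)^{1/2},\,(\log q)^{-c}\right\},
\end{equation}
for a suitable absolute constant $c>0$. They state, respectively, that
\begin{align}
N(x)&\ll\frac{x}{(\log\log d)^{1/16}} &&\text{if $d\geq 3$ is squarefree},\label{eq:Man1}\\
\frac1d\sum_{1\leq\ell\leq d-1}\Big|\sum_{n\leq x}\chi^{\ell}(n)\Big|^2&\ll x^2\frac{(\log G)^2}{G^{2/15}}, &&G:=\min\{P^-(d),\log\log(ed)\}.\label{eq:Man2}
\end{align}
The proof has two stages. Hildebrand's lower bound for sums of multiplicative functions and a log-free zero-density estimate show that $\chi(p)\neq1$ for many small primes. This is then turned into cancellation for most $\chi^{\ell}$ by a case analysis that uses Hal\'asz' theorem, Lipschitz estimates, the Tur\'an--Kubilius inequality, Freiman's inverse theorem and Ruzsa's theorem on approximate homomorphisms.

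Mangerel and You \cite{MY} refined this strategy to treat general $q$ and $d$. They show that either the short sum of $\chi$ or the mean square is small. Their level set bound still depends on how $d$ factors; when $d$ is a power of $2$ it reads $N(x)\leq(1/2+o(1))x$.

\subsection{Motivating Questions}
Over a full period, $\chi$ takes each value in $\mu_d$ exactly $\phi(q)/d$ times. Hence
\begin{equation}\label{eq:period}
N(y)\leq\Big\lceil\frac yq\Big\rceil\frac{\phi(q)}{d}\leq\frac{2y}{d}\qquad\text{for all } y\geq q.
\end{equation}
This estimate is trivial, and it does not see the prime factors of $d$.

\begin{ques}
Can \eqref{eq:period} be transferred directly to the scale $q^{\delta}$, without studying the values $\chi(p)$?
\end{ques}
\begin{ques}
Do the level sets and the mean square become small as $d\to\infty$, however $d$ factors?
\end{ques}

\subsection{Main Results}
The answer to both questions is yes. Throughout, implied constants are absolute.

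\begin{thmMain}\label{thm:level}
Let $\chi$ be a Dirichlet character of order $d\geq2$ to any modulus $q$. If $0<\delta\leq1$ and $x\geq q^{\delta}$ then for every $\alpha\in\mu_d$,
$$
|\{n\leq x:\chi(n)=\alpha\}|\ll x\,\frac{\log\log(ed)}{\delta\log d}.
$$
\end{thmMain}

\begin{thmMain}\label{thm:mean}
Under the same hypotheses,
$$
\frac1d\sum_{1\leq\ell\leq d}\Big|\sum_{n\leq x}\chi^{\ell}(n)\Big|^2\ll x^2\,\frac{\log\log(ed)}{\delta\log d}.
$$
\end{thmMain}

These contain \eqref{eq:Man1} and \eqref{eq:Man2}. Indeed, if \eqref{eq:range} holds with any $c\in(0,1]$ then we may take $\delta=\Delta^{1/2}$. Both theorems then save a factor
$$
\left(\frac{\log\log(ed)}{\log d}\right)^{1/2}\ll\frac{1}{\log\log(ed)}\leq\frac1G .
$$
They also show that the second alternative in \cite[Thm.~1.1]{MY} always holds.

The third theorem of \cite{Man} is independent of the first two. Write $M(\psi):=\max_{t}|\sum_{n\leq t}\psi(n)|$ for non-principal $\psi$. For large primes $q$ it states that
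\begin{equation}\label{eq:Man3}
\frac1d\sum_{1\leq\ell\leq d-1}M(\chi^{\ell})\ll(\sqrt q\log q)\left(\sqrt{\frac{\log\log\log q}{\log\log q}}+\frac1{P^-(d)}\right).
\end{equation}
For even $d$ this follows from the P\'olya--Vinogradov inequality. The next result therefore contains \eqref{eq:Man3}, as well as \cite[Cor.~4]{Man}.

\begin{thmMain}\label{thm:PV}
If $q$ is a large prime and $\chi$ is a character modulo $q$ of odd order $d\geq3$, then
$$
\frac1d\sum_{1\leq\ell\leq d-1}M(\chi^{\ell})\ll\frac{\sqrt q\log q}{\sqrt{\log\log q}}.
$$
\end{thmMain}

\subsection{More precise results}
Theorems \ref{thm:level} and \ref{thm:mean} come from two estimates, valid for any character $\chi$ modulo $q$ of order $d$. The first bounds $N$ by its logarithmic average.

\begin{prop}\label{prop:point}
For all $x\geq1$,
$$
N(x)\log x\ll x+x\int_1^xN(y)\frac{dy}{y^2}.
$$
\end{prop}

The second bounds this average, and is the main step.

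\begin{prop}\label{prop:avg}
If $k\geq2$ is an integer and $d\geq k^{6k}$ then
$$
\int_1^qN(y)\frac{dy}{y^2}\ll\frac{\log q}{k}.
$$
\end{prop}

\subsection{Remarks on the results}

\begin{rem}
The individual devices used here are known; our contribution is their combination. Proposition \ref{prop:point} adapts to level sets the usual first step in the mean value theorems of Wirsing \cite{Wir} and Hal\'asz \cite{Hal}. Extracting a sum over primes and applying Plancherel's formula also belong to Hal\'asz' method; see \cite{GHS}. Lengthening a Dirichlet polynomial by a high power of a prime sum is a device of Matom\"aki and Radziwi\l\l{} \cite{MR}, whose method was adapted to characters in \cite{KMT}. Multiplying small integers together until they fill a period is the classical approach to power non-residues, as in \cite{Nor} and \cite[Sec.~2]{Man}.
\end{rem}

\begin{rem}
Short sums can also be approached through zeros of $L$-functions, since a large short sum forces a zero near the $1$-line \cite{GSBurg}. Recent preprints announce that no Dirichlet $L$-function vanishes for $\mathrm{Re}(s)>7/8$ (see \cite{OAI}, and also \cite{Liu} concerning GRH). Such a statement gives cancellation for each individual character, and so much stronger bounds than ours. A proof by that route rests entirely on a far deeper theorem. We use no information about zeros.
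\end{rem}

\begin{rem}
We use no result from \cite{Man} or \cite{MY}. The intermediate Theorems 1.1 and 1.2 of \cite{Man}, on general multiplicative functions, are bypassed and not reproved. For Theorem \ref{thm:PV} the simplification is more modest than for the other two. As in \cite{Man}, the analytic input is the description of large maximal sums originating in \cite{GSPret}. What we replace is the theory of $(k,\ell)$-sum-free sets.
\end{rem}

\subsection{Plan of the paper}
Section \ref{sec:back} lists the standard facts we need and deduces Theorems \ref{thm:level} and \ref{thm:mean} from the two propositions. These are proved in Sections \ref{sec:avg} and \ref{sec:point}. Section \ref{sec:PV} proves Theorem \ref{thm:PV} and is not used elsewhere.

\section{Background and Proof Strategy}\label{sec:back}

\subsection{Standard facts}
We use the bounds of Chebyshev and Mertens \cite[Sec.~2.2]{MV},
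$$
\sum_{m\leq t}\Lambda(m)\ll t\quad(t\geq1),\qquad\prod_{p\leq z}\Big(1-\frac1p\Big)^{-1}\ll\log z\quad(z\geq2).
$$
Orthogonality on $\mu_d$ gives, for any real numbers $a(n)$,
\begin{equation}\label{eq:orth}
\frac1d\sum_{1\leq\ell\leq d}\Big|\sum_{n\leq y}a(n)\chi^{\ell}(n)\Big|^2=\sum_{\alpha\in\mu_d}\Big(\sum_{\substack{n\leq y\\ \chi(n)=\alpha}}a(n)\Big)^2.
\end{equation}
Lastly, suppose that $F(s)=\sum_nc(n)n^{-s}$ converges absolutely at $s=\sigma>0$. The function $u\mapsto e^{-\sigma u}\sum_{n\leq e^u}c(n)$ is bounded and integrable, with Fourier transform $F(\sigma+it)/(\sigma+it)$. Plancherel's formula thus reads
\begin{equation}\label{eq:planch}
\int_1^{\infty}\Big|\sum_{n\leq y}c(n)\Big|^2\frac{dy}{y^{2\sigma+1}}=\frac1{2\pi}\int_{\mb R}\Big|\frac{F(\sigma+it)}{\sigma+it}\Big|^2dt.
\end{equation}

\subsection{Deductions of Theorems \ref{thm:level} and \ref{thm:mean}}

\begin{proof}[Proof of Theorem \ref{thm:level} assuming Propositions \ref{prop:point} and \ref{prop:avg}]
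The claim is trivial for bounded $d$, and follows from \eqref{eq:period} if $x\geq q$. So let $d$ be large and $q^{\delta}\leq x<q$. Take
$$
k:=\Big\lfloor\frac{\log d}{6\log\log d}\Big\rfloor\asymp\frac1\Delta .
$$
Then $2\leq k\leq\log d\leq\log q$ and $k^{6k}\leq(\log d)^{6k}\leq d$. The two propositions give
$$
N(x)\ll\frac{x}{\log x}\Big(1+\frac{\log q}{k}\Big)\ll\frac{x}{\delta k}\ll\frac{x\Delta}{\delta},
$$
as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:mean}]
By \eqref{eq:orth} with $a(n)=1$, the mean square equals
$$
\sum_{\alpha\in\mu_d}|\{n\leq x:\chi(n)=\alpha\}|^2\leq xN(x),
$$
and Theorem \ref{thm:level} applies.
\end{proof}

\subsection{Strategy of Proof of Proposition \ref{prop:avg}}
Call a prime \emph{large} if it exceeds $z:=q^{1/k}$. Integers with no large prime factor contribute $O(\log z)$ to the integral, which is acceptable. For the others, we weight $n$ by the number of ways to extract $j$ large primes from it, and form a mean square $I_j$ of the weighted level sets. We need a bound for $I_1$. The trivial bound suffices for $I_0$. A product of $k$ large primes exceeds $q$, so \eqref{eq:period} saves a factor $d$ in $I_k$. Since $I_j$ is a moment sequence, H\"older's inequality passes a saving of $d^{1/k}$ down to $I_1$.

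\section{Proof of Proposition \ref{prop:avg}}\label{sec:avg}
Put
$$
\lambda:=\log q,\qquad\sigma:=1+\frac1{2\lambda},\qquad z:=q^{1/k}\geq d^{1/k}\geq2.
$$
For $j\geq0$, let $a_j(n)$ count the ordered $j$-tuples $(p_1,\ldots,p_j)$ of primes exceeding $z$, not necessarily distinct, such that $p_1\cdots p_j\mid n$. In particular $a_0(n)=1$. Define
$$
V_j(y):=\sum_{\alpha\in\mu_d}\Big(\sum_{\substack{n\leq y\\ \chi(n)=\alpha}}a_j(n)\Big)^2,\qquad I_j:=\int_1^{\infty}V_j(y)\frac{dy}{y^{2\sigma+1}}.
$$

\begin{lem}\label{lem:holder}
We have $I_1\leq I_0^{1-1/k}I_k^{1/k}$.
\end{lem}
\begin{proof}
Let $P_{\ell}(s):=\sum_{p>z}\chi^{\ell}(p)p^{-s}$. By complete multiplicativity,
$$
\sum_{n\geq1}\frac{a_j(n)\chi^{\ell}(n)}{n^s}=P_{\ell}(s)^jL(s,\chi^{\ell}),
$$
with absolute convergence for $\mathrm{Re}(s)>1$. Hence \eqref{eq:orth} and \eqref{eq:planch} give
$$
I_j=\frac1{2\pi d}\sum_{1\leq\ell\leq d}\int_{\mb R}|P_{\ell}(\sigma+it)|^{2j}\,\Big|\frac{L(\sigma+it,\chi^{\ell})}{\sigma+it}\Big|^2dt.
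$$
So $I_j$ is the $j$th moment of $|P_{\ell}(\sigma+it)|^2$ against a finite positive measure on the pairs $(\ell,t)$, and this measure does not depend on $j$. The claim is H\"older's inequality.
\end{proof}

\begin{lem}\label{lem:ends}
We have $I_0\leq\lambda$ and $I_k\leq(2k^2)^{2k}\lambda/d$.
\end{lem}
\begin{proof}
Since $V_0(y)\leq yN(y)\leq y^2$, we get $I_0\leq\int_1^{\infty}y^{-1-1/\lambda}dy=\lambda$.

If $a_k(n)\neq0$ then $n>z^k=q$, so $V_k(y)=0$ for $y\leq q$. Also $z^{a_1(n)}\leq n$, so
$$
a_k(n)\leq a_1(n)^k\leq\Big(\frac{k\log n}{\lambda}\Big)^k.
$$
For $y>q$ it follows from \eqref{eq:period} that
$$
V_k(y)\leq\Big(\frac{k\log y}{\lambda}\Big)^{2k}yN(y)\leq\Big(\frac{k\log y}{\lambda}\Big)^{2k}\frac{2y^2}{d}.
$$
Substituting $y=e^{\lambda v}$, we obtain
$$
I_k\leq\frac{2k^{2k}\lambda}{d}\int_0^{\infty}v^{2k}e^{-v}dv=\frac{2k^{2k}(2k)!\,\lambda}{d}.
$$
It remains to note that $2\,(2k)!\leq(2k)^{2k}$.
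\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:avg}]
As $d\geq k^{6k}$, the two lemmas yield
$$
I_1\leq4k^4d^{-1/k}\lambda\leq\frac{4\lambda}{k^2}.
$$
Let $\Psi(y,z)$ count the $n\leq y$ with no prime factor exceeding $z$. Every other $n$ has $a_1(n)\geq1$, so
$$
N(y)\leq\Psi(y,z)+V_1(y)^{1/2}.
$$
For the first term, Mertens' bound gives
$$
\int_1^{\infty}\Psi(y,z)\frac{dy}{y^2}=\sum_{\substack{n\geq1\\ p\mid n\Rightarrow p\leq z}}\frac1n=\prod_{p\leq z}\Big(1-\frac1p\Big)^{-1}\ll\log z=\frac{\lambda}{k}.
$$
For the second, the Cauchy--Schwarz inequality gives
$$
\int_1^qV_1(y)^{1/2}\frac{dy}{y^2}\leq\Big(I_1\int_1^qy^{-1+1/\lambda}dy\Big)^{1/2}=\big((e-1)\lambda I_1\big)^{1/2}\leq\frac{3\lambda}{k}.
$$
Adding the two estimates proves the proposition.
\end{proof}

\section{Proof of Proposition \ref{prop:point}}\label{sec:point}
\begin{proof}[Proof of Proposition \ref{prop:point}]
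Choose $\alpha\in\mu_d$ attaining the maximum in $N(x)$. Sum the identity
$$
\log x=\log(x/n)+\sum_{mr=n}\Lambda(m)
$$
over $n\leq x$ with $\chi(n)=\alpha$. The first term contributes at most $\int_0^x\log(x/t)\,dt=x$. In the second, only $m$ with $\chi(m)\neq0$ occur, and for each of these $r$ lies in the single level set $\chi(r)=\alpha\overline{\chi(m)}$. Therefore
$$
N(x)\log x\leq x+\sum_{m\leq x}\Lambda(m)N(x/m).
$$
As $N$ is non-decreasing and depends only on the integer part of its argument, we may write $N(y)=\sum_{r\leq y}b_r$ with $b_r\geq0$. By Chebyshev's bound and partial summation,
$$
\sum_{m\leq x}\Lambda(m)N(x/m)=\sum_{r\leq x}b_r\sum_{m\leq x/r}\Lambda(m)\ll x\sum_{r\leq x}\frac{b_r}{r}=N(x)+x\int_1^xN(y)\frac{dy}{y^2}.
$$
Since $N(x)\leq x$, the proposition follows.
\end{proof}

This completes the proofs of Theorems \ref{thm:level} and \ref{thm:mean}.

\section{Maximal Sums on Average}\label{sec:PV}
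In this section $q$ is a large prime and $\chi$ has odd order $d\geq3$. For Dirichlet characters $\psi$ and $\xi$ let
$$
\mb D(\psi,\xi):=\Big(\sum_{p\leq q}\frac{1-\mathrm{Re}\,\psi(p)\overline{\xi(p)}}{p}\Big)^{1/2}.
$$
We use the triangle inequality $\mb D(\psi_1\psi_2,\xi_1\xi_2)\leq\mb D(\psi_1,\xi_1)+\mb D(\psi_2,\xi_2)$ of \cite[Lem.~3.1]{GSPret}, and the following result.

\begin{thmCited}[Granville--Soundararajan {\cite[Thm.~2.1]{GSPret}}]
For each primitive character $\psi$ modulo $q$ there is a primitive character $\xi$, of conductor $m\leq(\log q)^{1/3}$, such that
$$
\frac{M(\psi)}{\sqrt q\log q}\ll\big(1-\psi(-1)\xi(-1)\big)\frac{\sqrt m}{\phi(m)}e^{-\mb D(\psi,\xi)^2/2}+(\log q)^{-1/7}.
$$
\end{thmCited}

Put $Y:=\log\log q$ and, following \cite{Man}, consider
$$
\Xi(\e):=\{\ell\in\mb Z/d\mb Z:\ \ell\neq0,\ M(\chi^{\ell})>\e\sqrt q\log q\}.
$$
Complex conjugation shows that $\Xi(\e)=-\Xi(\e)$. Our first lemma is the parity argument of \cite[Thm.~2]{GSPret}, made uniform in the number of characters as in \cite[Sec.~6]{Man}.

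\begin{lem}\label{lem:long}
Let $1/Y\leq\e\leq1$. If $g$ is odd and $\ell_1,\ldots,\ell_g\in\Xi(\e)$ have sum $0$, then $g\gg\sqrt{Y/\log(2/\e)}$.
\end{lem}
\begin{proof}
We may assume that $g\leq\sqrt Y$. Each $\chi^{\ell_i}$ is primitive because $q$ is prime, and even because $d$ is odd. We have $(\log q)^{-1/7}=o(\e)$ and $\sqrt m/\phi(m)\ll m^{-1/3}$. So the theorem above supplies odd characters $\xi_i$, of conductors $m_i\ll\e^{-3}$, with $\mb D(\chi^{\ell_i},\xi_i)^2\ll\log(2/\e)$.

Let $\xi:=\xi_1\cdots\xi_g$ and let $\chi_0$ be the principal character modulo $q$. The triangle inequality gives
$$
\mb D(\chi_0,\xi)^2\ll g^2\log(2/\e).
$$
On the other hand $\xi$ is odd, hence non-principal, and for large $q$ its modulus satisfies $m\leq Y^{4\sqrt Y}\leq\log q$. Partial summation gives $|L(1+1/\log q,\xi)|\ll\log m\leq Y$. By the Euler product and Mertens' estimates,
$$
\mb D(\chi_0,\xi)^2=Y-\log|L(1+1/\log q,\xi)|+O(1)\geq Y/2.
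$$
Comparing the two bounds proves the lemma.
\end{proof}

The second lemma is the shortest odd cycle argument from graph theory (see Andr\'asfai, Erd\H{o}s and S\'os \cite{AES}), applied to a Cayley graph.

\begin{lem}\label{lem:short}
Let $d$ be odd and let $A\subseteq\mb Z/d\mb Z$ be non-empty, with $A=-A$. Then $0$ is a sum of $g$ elements of $A$ for some odd $g\leq3d/|A|$.
\end{lem}
\begin{proof}
Any $d$ equal elements sum to $0$, so there is a least odd $g$ admitting a relation $\ell_1+\cdots+\ell_g=0$ with all $\ell_i\in A$. Put $s_i:=\ell_1+\cdots+\ell_i$ for $0\leq i<g$.

Suppose that $s_i+A$ meets $s_j+A$, where $i<j$. Then each of $\pm(s_j-s_i)$ is a sum of two elements of $A$. Now $s_j-s_i$ is the sum of $j-i$ terms of the relation, and $s_i-s_j$ is the sum of the other $g-(j-i)$. One of these two lengths, say $r$, is odd, so $r\leq g-2$. Since $0$ is a sum of $r+2$ elements of $A$, minimality forces $r=g-2$. Hence $j-i\equiv\pm2\pmod g$.

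It follows that each residue lies in $s_i+A$ for at most three indices $i$, and so $g|A|\leq3d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:PV}]
Lemmas \ref{lem:long} and \ref{lem:short} give $|\Xi(\e)|\ll d\sqrt{\log(2/\e)/Y}$ for $1/Y\leq\e\leq1$. The P\'olya--Vinogradov inequality holds in the form $M(\psi)\leq\sqrt q\log q$ for primitive $\psi$ \cite[Ch.~23]{Dav}. Therefore
$$
\frac1d\sum_{1\leq\ell\leq d-1}\frac{M(\chi^{\ell})}{\sqrt q\log q}=\int_0^1\frac{|\Xi(\e)|}{d}\,d\e\ll\frac1Y+\frac1{\sqrt Y}\int_0^1\sqrt{\log(2/\e)}\,d\e\ll\frac1{\sqrt Y},
$$
which is the stated bound.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AES} B. Andr\'asfai, P. Erd\H{o}s and V. T. S\'os, \emph{On the connection between chromatic number, maximal clique and minimal degree of a graph}, Discrete Math. \textbf{8} (1974), 205--218.

\bibitem{Bur} D. A. Burgess, \emph{On character sums and primitive roots}, Proc. London Math. Soc. (3) \textbf{12} (1962), 179--192.

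\bibitem{Dav} H. Davenport, \emph{Multiplicative Number Theory}, 3rd ed., Springer, 2000.

\bibitem{GHS} A. Granville, A. J. Harper and K. Soundararajan, \emph{A more intuitive proof of a sharp version of Hal\'asz's theorem}, Proc. Amer. Math. Soc. \textbf{146} (2018), 4099--4104.

\bibitem{GSPret} A. Granville and K. Soundararajan, \emph{Large character sums: pretentious characters and the P\'olya--Vinogradov theorem}, J. Amer. Math. Soc. \textbf{20} (2007), 357--384.

\bibitem{GSBurg} A. Granville and K. Soundararajan, \emph{Large character sums: Burgess's theorem and zeros of $L$-functions}, J. Eur. Math. Soc. \textbf{20} (2018), 1--14.

\bibitem{Hal} G. Hal\'asz, \emph{\"Uber die Mittelwerte multiplikativer zahlentheoretischer Funktionen}, Acta Math. Acad. Sci. Hungar. \textbf{19} (1968), 365--403.

\bibitem{KMT} O. Klurman, A. P. Mangerel and J. Ter\"av\"ainen, \emph{Multiplicative functions in short arithmetic progressions}, arXiv:1909.12280.

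\bibitem{Liu} B. Liu, \emph{On a complete written proof of the Generalized Riemann Hypothesis for Dirichlet $L$-functions}, preprint, arXiv:2611.38136.

\bibitem{Man} A. P. Mangerel, \emph{Large sums of high order characters}, arXiv:2207.14377.

\bibitem{MY} A. P. Mangerel and Y. You, \emph{Large sums of high order characters II}, arXiv:2405.00544.

\bibitem{MR} K. Matom\"aki and M. Radziwi\l\l, \emph{Multiplicative functions in short intervals}, Ann. of Math. (2) \textbf{183} (2016), 1015--1056.

\bibitem{MV} H. L. Montgomery and R. C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory}, Cambridge University Press, 2007.

\bibitem{Nor} K. K. Norton, \emph{Numbers with small prime factors, and the least $k$th power non-residue}, Mem. Amer. Math. Soc. \textbf{106} (1971).

\bibitem{OAI} OpenAI, \emph{The quasi-Riemann hypothesis: a zero-free half-plane $\Re s>7/8$}, preprint (2026), \texttt{github.com/openai/math}.

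\bibitem{Wir} E. Wirsing, \emph{Das asymptotische Verhalten von Summen \"uber multiplikative Funktionen II}, Acta Math. Acad. Sci. Hungar. \textbf{18} (1967), 411--467.

\end{thebibliography}

\end{document}
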